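\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cPr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{How many matchings force a short rainbow cycle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni and Guo proved that $n$ matchings of size $2$ on $n$ vertices have a rainbow cycle of length $O(\log n)$, and asked how many matchings are really needed. We show that for matchings of any fixed size $k\ge4$ it is enough to have $O(\frac nk\log k\log\log k)$ of them. This is best possible up to the factor $\log\log k$. It strengthens the rainbow cycle theorem of Alon, Buci\'c, Sauermann, Zakharov and Zamir, by replacing the number of vertices in their degree condition with the size of the largest color class. We also identify the leading constant of the threshold: if $\alpha_kn$ matchings are needed, then $2k\alpha_k/\log k$ has the same limit, finite or infinite, as $f(s)/\log s$, where $f(s)$ is the largest average degree of a properly edge-colored graph with at most $s$ vertices and no rainbow cycle.
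\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph $G$ is \emph{rainbow} if no color appears in it twice. We write $rg(G)$ for the \emph{rainbow girth} of $G$, the length of its shortest rainbow cycle, with $rg(G)=\infty$ if there is none. A coloring is \emph{proper} if all its color classes are matchings. Graphs are simple, and logarithms have base $2$.

Caccetta and H\"aggkvist~\cite{CH} conjectured that an $n$-vertex digraph with all out-degrees at least $k$ has a directed cycle of length at most $\lceil n/k\rceil$. Coloring each arc by its tail turns this into a special case of the following conjecture of Aharoni~\cite{ADH}.

\begin{conjecture}\label{conj:A}
An $n$-vertex graph with $n$ color classes, each having at least $k$ edges, satisfies $rg(G)\le\lceil n/k\rceil$.
\end{conjecture}

Among the known results are these:

(a) The conjecture holds for $k=2$~\cite{DeVos}.

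(b) Its hypothesis implies $rg(G)\le n/k+5000$~\cite{HLLX}. An additive error depending on $k$ was obtained earlier in~\cite{HH}.

In the colorings that come from digraphs the classes are stars. Aharoni and Guo~\cite{AG} discovered that matchings, which have the largest possible covering number, behave very differently. They proved that $n$ matchings of size $2$ already force $rg(G)=O(\log n)$; see~\cite{ABCGZ,Guo} for triangles and for mixed families. They also observed that fewer than $n$ matchings will do, and asked for the right number.

Let $\alpha_k$ be the infimum of all $\alpha$ with the following property: for some $C=C(k,\alpha)$, every $n$-vertex graph with at least $\alpha n$ color classes, each a matching of size $k$, has rainbow girth at most $C\log n$. The bounds in~\cite{AG} are $1/2\le\alpha_2\le3\sqrt6/8$. The upper bound comes from a random set of vertices that spans more colors than it has vertices. A random set of density $p$ spans on average at most $\alpha n\min(1,kp^2)$ colors, so this method stops at $\alpha=1/\sqrt k$.

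A separate line of work concerns proper colorings with no restriction on the size of the classes. Let $f(s)$ be the largest average degree of a properly edge-colored graph with at most $s$ vertices and no rainbow cycle. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} noted that the hypercube, colored by directions, gives $f(s)\ge\lfloor\log s\rfloor$. Their question whether this is the right order is now a well-known conjecture, see~\cite[Conjecture~8.1]{Mont}.

\begin{conjecture}\label{conj:KMSV}
$f(s)=O(\log s)$.
\end{conjecture}

After a sequence of improvements~\cite{DLS,Janzer,Tomon,JS,KLLT}, Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} proved $f(s)=O(\log s\log\log s)$, and a short proof was given by Lin~\cite{Lin}. These results require the average degree to grow with the number of vertices. They therefore give no direct bound on $\alpha_k$, where the average degree is the constant $2k\alpha$.

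We show that the two problems nevertheless have asymptotically the same answer. To make this precise, note that $f(st)\ge f(s)+f(t)$. Indeed, take the Cartesian product of two graphs colored with disjoint palettes, and give each edge the color of its projection. A rainbow cycle in the product projects to a nontrivial rainbow closed walk in one of the factors, and such a walk contains a rainbow cycle. Hence $f(s)\ge\lfloor\log s/\log t\rfloor f(t)$ for every $t\ge2$, and the limit
\[
\lambda:=\lim_{s\to\infty}\frac{f(s)}{\log s}=\sup_{t\ge2}\frac{f(t)}{\log t}
\]
exists, possibly as $\infty$. Conjecture~\ref{conj:KMSV} says that $\lambda<\infty$. A proper $3$-coloring of $K_{3,3}$ gives $\lambda\ge3/\log6>1.16$, a bound that appears in the language of groups in~\cite{ABSZZ}.

\section{Rainbow cycles for matchings of size $k$}

Our main result is that the average degree needed for a short rainbow cycle depends only on the size of the matchings.

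\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $k\ge4$. Let $G$ be an edge-colored $n$-vertex graph whose color classes are matchings of size at most $k$. If $G$ has average degree at least $C\log k\log\log k$, then
\[
rg(G)\le C(\log n+\log k\log\log k).
\]
\end{theorem}

Thus $\alpha_k=O(\log k\log\log k/k)$. The next theorem shows that this is nearly tight, and locates the threshold in terms of $f$.

\begin{theorem}\label{thm:alpha}
For every $0<\eps<1$ and all large enough $k$,
\[
(1-\eps)f(k^{1-\eps})\le 2k\alpha_k\le(1+\eps)f(k^{1+\eps}).
\]
Consequently,
\[
\lim_{k\to\infty}\frac{2k\alpha_k}{\log k}=\lambda .
\]
In particular $\alpha_k\ge0.58\log k/k$ for large $k$, and $\alpha_k=O(\log k/k)$ if and only if Conjecture~\ref{conj:KMSV} is true.
\end{theorem}

\begin{remark}
The length $\log n$ cannot be improved: for any fixed $k$ and $\alpha$ there are families of at least $\alpha n$ matchings of size $k$ with rainbow girth $\Omega(\log n)$~\cite{Guo}.
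\end{remark}

The one outside result that we need is the theorem of~\cite{ABSZZ} mentioned above.

\begin{theorem}\label{thm:ABSZZ}
There is a constant $C_0$ such that every properly edge-colored graph with $s\ge3$ vertices and average degree at least $C_0\log s\log\log s$ has a rainbow cycle.
\end{theorem}

Our contribution is the following dichotomy. It says that if there is no short rainbow cycle, then almost all the density of the graph is already present on a set not much larger than a color class.

\begin{theorem}\label{thm:local}
For every $0<\eps\le1/2$ there are $k_0$ and $C$ such that the following holds for all $k\ge k_0$. Let $G$ be an edge-colored $n$-vertex graph with average degree $d\ge\log k$, whose color classes are matchings of size at most $k$. Then $G$ has a subgraph with at most $k^{1+\eps}$ vertices and average degree larger than $(1-\eps)d$, or else $rg(G)\le C\log n$.
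\end{theorem}

We first deduce the two main theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin by adding a length bound to Theorem~\ref{thm:ABSZZ}. Let $s\ge4$ and $D=\lceil C_1\log s\log\log s\rceil$, where $C_1$ is a large constant. We claim that a properly edge-colored graph $H$ with at most $s$ vertices and average degree at least $D$ satisfies $rg(H)\le4D$.

Split each vertex $v$ into $\lceil\deg(v)/D\rceil$ vertices of degree at most $D$. The new graph has at most $|V(H)|+2|E(H)|/D\le4|E(H)|/D\le s^2$ vertices, and its average degree is at least $D/2$. Replace each color by an independent uniformly random element of $\{1,\dots,4D\}$, and delete every edge whose new color appears on an adjacent edge. Each edge survives with probability at least $1/2$. Some outcome is therefore a properly colored graph of average degree at least $D/4$, which has a rainbow cycle by Theorem~\ref{thm:ABSZZ}. This cycle has at most $4D$ edges, and their original colors are distinct. In $H$ they form a rainbow closed walk, and the claim follows.

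Now apply Theorem~\ref{thm:local} with $\eps=1/2$ and with $k'=\max(k,k_0)$ in place of $k$. Either $rg(G)=O(\log n)$, or some subgraph on at most $s=(k')^{3/2}$ vertices has more than half the average degree of $G$. For large $C$ the claim applies to this subgraph, and gives a rainbow cycle of length $O(\log k\log\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
For the upper bound, suppose that $2k\alpha>(1+\eps)f(k^{1+\eps})$ and that $G$ has at least $\alpha n$ color classes, each a matching of size $k$. Its average degree $d\ge2k\alpha$ satisfies $d\ge\log k$ and $(1-\eps/2)d>f(k^{1+\eps})$. Apply Theorem~\ref{thm:local} with $\eps/2$. If it gives a dense subgraph, then by the definition of $f$ this subgraph has a rainbow cycle, of length at most $k^2$. In both cases $rg(G)\le C\log n$ with $C$ independent of $G$.

For the lower bound, put $s=k^{1-\eps}$ and let $H$ be a colored graph attaining $f(s)$. Take $k!$ disjoint copies of $H$. For each color class $M$ of $H$, partition the copies of $M$ into groups of $\lceil k/|M|\rceil$ copies, and give each group a color of its own. Each new class is a matching with between $k$ and $k+s/2$ edges. Keep exactly $k$ of them. Every cycle lies in one copy of $H$, so none is rainbow. The number of colors per vertex is at least
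\[
\frac{|E(H)|}{(k+s/2)|V(H)|}=\frac{f(s)}{2k+s}\ge(1-\eps)\frac{f(s)}{2k}
\]
for large $k$. This proves the lower bound. The limit follows by dividing by $\log k$, and letting first $k\to\infty$ and then $\eps\to0$.
\end{proof}

To prove Theorem~\ref{thm:local} we look, as in~\cite{AG}, for a rainbow subgraph that must have a short cycle for counting reasons. It can use only about a $1/k$ fraction of the edges, so we build it from widely scattered random trees, linked by random walks. A short cycle is found after contracting the trees, a device also used in~\cite{HLLX}. The point is that, in the absence of small dense subgraphs, a random walk quickly leaves the vertex set of any one color. Two of its edges then have the same color with a probability that decays exponentially in their distance, up to a negligible error. The trees branch more slowly than this decay, and so they repeat few colors.

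Expansion was first applied to rainbow cycles in~\cite{DLS}, and the counting of walks in~\cite{Janzer}. Claim~\ref{cl:spread} below is a standard Cheeger--Nash estimate (compare~\cite{GMT}), and~\eqref{eq:BR} is a special case of the Blakley--Roy inequality~\cite{BR}. We include the proofs of both.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $s=k^{1+\eps}$, and assume that every subgraph with at most $s$ vertices has average degree at most $(1-\eps)d$. This assumption and the hypotheses of the theorem persist when $G$ is replaced by a subgraph of maximum average degree, with $n$ and $d$ updated accordingly. After this replacement $n>s$, and every vertex set $S$ meets at least $d|S|/2$ edges, since otherwise deleting $S$ would increase the average degree. Write
\[
\delta=d/2\ge\tfrac12\log k,\qquad N=2|E(G)|=2\delta n .
\]
All degrees are at least $\delta$. Below, implicit constants depend only on $\eps$, and $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $G$.

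\medskip
\noindent\emph{The random walk.}
Let $P$ be the transition matrix of the simple random walk on $G$. For real functions on $V(G)$ put
\[
\langle g,g'\rangle=\sum_v\deg(v)g(v)g'(v),\qquad \|g\|=\langle g,g\rangle^{1/2},\qquad \|g\|_1=\sum_v\deg(v)|g(v)|.
\]
Then $P$ is self-adjoint, $\|Pg\|\le\|g\|$, and $\|Pg\|_1=\|g\|_1$ for $g\ge0$. Let
\[
\rho=\sqrt{1-\eps^2/4},\qquad B=3/(1-\rho).
\]

\begin{claim}\label{cl:spread}
For every function $g\ge0$ and every integer $t\ge0$,
\[
\|P^tg\|\le\rho^t\|g\|+\frac{B\|g\|_1}{\sqrt{\delta s}}.
\]
\end{claim}

\begin{proof}
Let $e(S)$ and $\partial(S)$ be the numbers of edges inside $S$ and leaving $S$. If $|S|\le s$, then
\[
e(S)\le(1-\eps)d|S|/2\le(1-\eps)\bigl(e(S)+\partial(S)\bigr).
\]
Hence $\partial(S)\ge\eps(e(S)+\partial(S))\ge\frac\eps2\sum_{v\in S}\deg(v)$. Let $w\ge0$ be supported on at most $s$ vertices. Applying the last inequality to the sets $\{w^2>z\}$ and integrating over $z>0$, and then using the Cauchy--Schwarz inequality, we get
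\begin{align*}
\frac{\eps^2}{4}\|w\|^4&\le\Bigl(\sum_{uv\in E(G)}|w(u)^2-w(v)^2|\Bigr)^2\\
&\le\sum_{uv\in E(G)}(w(u)-w(v))^2\sum_{uv\in E(G)}(w(u)+w(v))^2=\|w\|^4-\langle w,Pw\rangle^2.
\end{align*}
Thus $\langle w,Pw\rangle\le\rho\|w\|^2$. For functions of arbitrary sign we have $|\langle w,Pw\rangle|\le\langle|w|,P|w|\rangle$. It follows that the self-adjoint operator $\one_SP\one_S$ has norm at most $\rho$ whenever $|S|\le s$, where $\one_S$ denotes multiplication by the indicator of $S$.

Now let $g\ge0$, and let $S$ be the set on which $g$ or $Pg$ exceeds $\theta=2\|g\|_1/(\delta s)$. Each of the two functions exceeds $\theta$ on at most $s/2$ vertices, so $|S|\le s$. The restriction of either function to the complement of $S$ has norm at most $\sqrt{\theta\|g\|_1}$. Therefore
\[
\|Pg\|\le\|\one_SP\one_Sg\|+2\sqrt{\theta\|g\|_1}\le\rho\|g\|+\frac{3\|g\|_1}{\sqrt{\delta s}}.
\]
Iterating this inequality proves the claim.
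\end{proof}

We shall use random walks indexed by trees, as in~\cite{BP}. For a tree $\Theta$, a \emph{random copy} of $\Theta$ is the following random homomorphism $\phi:\Theta\to G$, which need not be injective. Choose a root and map it to $v$ with probability $\deg(v)/N$. Then map each other vertex, independently, to a uniformly random neighbor of the image of its parent. The probability of a given homomorphism $\phi$ is
\begin{equation}\label{eq:law}
\frac1N\prod_{z\in V(\Theta)}\deg(\phi(z))^{1-\deg_\Theta(z)},
\end{equation}
so the choice of the root does not matter. In particular, the restriction of $\phi$ to a subtree is a random copy of that subtree, and each edge is mapped to a uniformly random edge of $G$. We give each edge of $\Theta$ the color of its image.

Fix an integer $r\ge1/\eps$, depending only on $\eps$, with $\rho^r\le1/4$. Call a tree \emph{thin} if its degrees are at most $3$, and any two vertices of degree $3$ are at distance at least $r$. The distance between two edges is the distance between their closest endpoints. We shall use twice the bound
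\begin{equation}\label{eq:geom}
\sum_{t\ge0}2^{-t/r}\le2r .
\end{equation}

\begin{claim}\label{cl:repeat}
Let $e$ be an edge of a thin tree $\Theta$, and let $u\ge0$ be an integer. In a random copy of $\Theta$, the expected number of edges $e'\ne e$ that are at distance at least $u$ from $e$ and have the color of $e$ is at most
\[
\frac{8r}{\delta}\,2^{-u/r}+2B\,|E(\Theta)|\,k^{-\eps/2}.
\]
\end{claim}

\begin{proof}
For a color class $M$, let $g_M(v)$ be the probability that a random step from $v$ uses an edge of $M$. Since $M$ is a matching, $g_M(v)$ equals $1/\deg(v)$ on the $2|M|$ vertices of $M$, and $0$ elsewhere. So $\|g_M\|_1=2|M|$ and $\|g_M\|^2\le2|M|/\delta\le2k/\delta$. By Claim~\ref{cl:spread},
\[
\langle g_M,P^tg_M\rangle\le\|g_M\|\,\|P^tg_M\|\le\frac{2|M|}{\delta}\Bigl(\rho^t+B\sqrt{2k/s}\Bigr).
\]
Suppose that $e'\ne e$ is at distance $t$ from $e$. Expose first the images of the path between them, and then the images of the two edges. As $\sum_M2|M|=N$, they have the same color with probability
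\[
\frac1N\sum_M\langle g_M,P^tg_M\rangle\le\frac{4^{-t/r}}{\delta}+2Bk^{-\eps/2}.
\]
A path of length $t$ in $\Theta$ has at most $t/r+1$ vertices of degree $3$. Hence at most $2^{t/r+1}$ edges on each side of $e$ are at distance $t$ from it. The claim follows, since $\sum_{t\ge u}4\cdot2^{t/r}4^{-t/r}\le8r2^{-u/r}$ by~\eqref{eq:geom}.
\end{proof}

\noindent\emph{The construction.}
Let $q$ be the least power of $2$ with $q\ge100r^2$, and let $\gamma=2^{-q}$. These are constants. Put
\[
a=\Bigl\lceil\frac{r\log k}{q}\Bigr\rceil,\qquad \ell=qa,\qquad h=\Bigl\lfloor\frac{\gamma\log k}{200r^2}\Bigr\rfloor,\qquad m=\Bigl\lceil\frac{n}{k^{1+\eps/2}}\Bigr\rceil,\qquad p=\frac{2^h}{m}.
\]
For large $k$, both $\ell$ and $h$ are of order $\log k$, and $2hr\le\ell$. Since $n>s$, we have $2\le m\le2n/k^{1+\eps/2}$. Also $2^h\le k^{\eps/200}$, and so
\begin{equation}\label{eq:small}
\ell^2\,2^h\,k^{-\eps/2}=o(1).
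\end{equation}

The number $\ell$ is even, and $\rho^{\ell/2}\le2^{-\ell/r}\le1/k\le1/\sqrt s$. Let $g_v$ be the function equal to $1/\deg(v)$ at $v$ and to $0$ elsewhere. Then $\|g_v\|_1=1$ and $\|g_v\|^2\le1/\delta$, so Claim~\ref{cl:spread} gives, for all vertices $v,v'$,
\begin{equation}\label{eq:kernel}
\frac{P^\ell(v,v')}{\deg(v')}=\langle P^{\ell/2}g_v,P^{\ell/2}g_{v'}\rangle\le\frac{(1+B)^2}{\delta s}.
\end{equation}

Let $T$ be the complete binary tree of depth $h$, with every edge replaced by a path of length $r$. It has fewer than $2r2^h$ edges, and $2^h$ leaves, all at distance $hr$ from its root. We define a random graph $\Gamma$ together with a homomorphism $\phi:\Gamma\to G$. Start with disjoint trees $T_1,\dots,T_m$ isomorphic to $T$, and let $\phi$ map them to independent random copies. Then do the following independently for each pair $\{i,j\}$. Choose uniformly random leaves $x$ of $T_i$ and $y$ of $T_j$. Select at most one walk of length $\ell$ from $\phi(x)$ to $\phi(y)$ in $G$, the walk $v_0v_1\dots v_\ell$ being selected with probability
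\begin{equation}\label{eq:link}
\frac{pN}{\deg(v_0)\deg(v_1)\cdots\deg(v_\ell)}.
\end{equation}
This is possible, since by~\eqref{eq:kernel} and~\eqref{eq:small} these probabilities add up to at most
\[
\frac{pN(1+B)^2}{\delta s}\le2(1+B)^2\,2^hk^{-\eps/2}=o(1).
\]
If a walk is selected, join $x$ to $y$ in $\Gamma$ by a new path $L_{ij}$ of length $\ell$, called a \emph{link}, and let $\phi$ map it onto this walk. The rule is symmetric in $i$ and $j$. Edges of $\Gamma$ receive the colors of their images. The choice of~\eqref{eq:link} has two consequences.

\begin{enumerate}
\item[(i)] The link $L_{ij}$ is present with probability $p$. Given that it is present, and given its ends $x,y$, the restriction of $\phi$ to the tree $T_i\cup L_{ij}\cup T_j$ is a random copy of this tree. Indeed, the product of~\eqref{eq:link} with the expressions~\eqref{eq:law} for $T_i$ and for $T_j$ is $p$ times the expression~\eqref{eq:law} for $T_i\cup L_{ij}\cup T_j$.

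\item[(ii)] Condition on $T_i\cup L_{ij}\cup T_j$ and on the restriction of $\phi$ to it. Let $j'\notin\{i,j\}$, let $z$ be a leaf of $T_i$, and let $v_0\dots v_\ell$ be a walk with $v_0=\phi(z)$. The probability that $L_{ij'}$ is present, starts at $z$ and is mapped onto this walk is
\[
2^{-h}\cdot\frac{\deg(v_\ell)}{N}\cdot\frac{pN}{\deg(v_0)\cdots\deg(v_\ell)}=\frac1m\prod_{t=0}^{\ell-1}\frac1{\deg(v_t)}.
\]
There are fewer than $m$ choices of $j'$. Thus the expected number of these links that follow a given walk from $z$ is at most the probability that a single random walk from $\phi(z)$ follows it. The same holds at the leaves of $T_j$.
\end{enumerate}

If $L_{ij}$ is present, let $R_{ij}$ be the path in $T_i\cup L_{ij}\cup T_j$ between the roots of $T_i$ and $T_j$. Its length is $2hr+\ell\le2\ell$. Call $\{i,j\}$ \emph{good} if $L_{ij}$ is present, and the color of each edge of $R_{ij}$ appears on no other edge of $\Gamma$.

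\begin{claim}\label{cl:good}
For large $k$, each pair $\{i,j\}$ is good with probability at least $p\gamma/2$.
\end{claim}

\begin{proof}
Condition on the presence of $L_{ij}$ and on its ends. By (i), we have to show that the pair is good with conditional probability at least $\gamma/2$.

Our bound on the expected number of repeated colors along the link may exceed $1$, so a union bound alone does not suffice. Cut the link into $q$ consecutive \emph{segments} of length $a$, and let $A$ be the event that every segment is rainbow. By Claim~\ref{cl:repeat} and~\eqref{eq:small}, a single segment fails to be rainbow with probability at most
\[
\frac{8ra}{\delta}+o(1)\le\frac{16r^2}{q}+o(1)\le\frac12 .
\]
Let $Q(v,v')$ be the probability that a random walk of length $a$ from $v$ is rainbow and ends at $v'$. The reverse of a rainbow walk is rainbow, so $Q$ is self-adjoint. Put $z_t=\langle\one,Q^t\one\rangle/N$, where $\one$ is the constant function $1$. Then $z_1\ge1/2$, and $z_{2t}=\|Q^t\one\|^2/N\ge z_t^2$ by the Cauchy--Schwarz inequality. Since $q$ is a power of $2$,
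\begin{equation}\label{eq:BR}
\cPr(A)=z_q\ge z_1^q\ge\gamma .
\end{equation}

A \emph{conflict} is a pair $(e,e')$ of distinct edges of $\Gamma$ with the same color, where $e$ lies on $R_{ij}$ and the two edges do not lie in a common segment of $L_{ij}$. If $A$ holds and there is no conflict, then $\{i,j\}$ is good. We bound the expected number of conflicts, without conditioning on $A$. There are two kinds:

I. $e'$ lies in $T_i\cup T_j$, or in a link with an end in $T_i\cup T_j$;

II. $e'$ lies in the remaining part of $\Gamma$.

For the first kind, let $\Theta$ be the tree obtained from $T_i\cup L_{ij}\cup T_j$ by attaching a new pendant path of length $\ell$ at every leaf of $T_i$ and of $T_j$, including the two ends of $L_{ij}$. This tree is thin, and it has $O(\ell2^h)$ edges. By (i) and (ii), the expected number of conflicts of the first kind is at most the expected number of conflicts, defined in the same way, in a random copy of $\Theta$.

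Apply Claim~\ref{cl:repeat} to each edge $e$ of $R_{ij}$. For the $2hr$ edges outside the link take $u=0$. For an edge of the link, take $u$ to be its distance from the nearer end of its segment. Every edge outside that segment is then at distance at least $u$ from $e$, and each value of $u$ occurs at most twice in a segment. The error terms in Claim~\ref{cl:repeat} add up to $o(1)$ by~\eqref{eq:small}. Using~\eqref{eq:geom} and $\delta\ge\frac12\log k$, we bound the expectation by
\[
2hr\cdot\frac{8r}{\delta}+2q\cdot\frac{8r}{\delta}\sum_{u\ge0}2^{-u/r}+o(1)
\le\frac{32r^2h}{\log k}+\frac{64qr^2}{\log k}+o(1)\le0.16\gamma+o(1).
\]

For the second kind, the trees and links with no index in $\{i,j\}$, together with their images, are independent of $T_i\cup L_{ij}\cup T_j$ and its image. Their expected total number of edges is at most $2r2^hm+\binom m2p\ell\le3\ell2^hm$. Each edge of $R_{ij}$ is mapped to a uniformly random edge of $G$, so it has any given color with probability at most $k/|E(G)|\le k/n$. The expected number of these conflicts is therefore at most
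\[
2\ell\cdot3\ell2^hm\cdot\frac kn\le12\,\ell^22^hk^{-\eps/2}=o(1).
\]

Together with~\eqref{eq:BR}, these bounds show that the pair is good with conditional probability at least $\gamma-0.16\gamma-o(1)\ge\gamma/2$.
\end{proof}

\noindent\emph{Finding the cycle.}
Let $H$ be the graph on $\{1,\dots,m\}$ whose edges are the good pairs. By Claim~\ref{cl:good}, for some outcome $H$ has at least $\binom m2p\gamma/2\ge Dm$ edges, where $D=\gamma2^h/8$. Then $H$ has a subgraph of minimum degree at least $D$. For large $k$ we have $D-1\ge2^{h/2}$, and a breadth-first search in this subgraph finds a cycle of length
\[
b\le\frac{2\log m}{\log(D-1)}+2\le\frac{4\log n}{h}+2 .
\]

Take the $b$ links corresponding to the edges of this cycle, and join the ends of consecutive links inside the trees $T_i$. The result is a cycle of $\Gamma$, contained in the union of the $b$ corresponding paths $R_{ij}$. It has at most $2\ell b$ edges, and their colors are distinct because the pairs are good. Its image under $\phi$ is a closed walk in $G$ that repeats no color, and hence contains a rainbow cycle. Since $\ell=O(h)$, $\ell=O(\log k)$ and $k<n$, we conclude that
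\[
rg(G)\le\frac{8\ell}{h}\log n+4\ell=O(\log n).\qedhere
\]
\end{proof}

\subsection{Arbitrary sets of edges}

A set of edges with covering number $\tau$ contains a matching of size $\lceil\tau/2\rceil$. Theorems~\ref{thm:main} and~\ref{thm:alpha} thus quantify the contrast drawn in~\cite{AG} between small and large covering numbers. For fixed large $\tau$, any $C\frac n\tau\log\tau\log\log\tau$ color classes of covering number at least $\tau$ force a rainbow cycle of length $O(\log n)$, while $\frac{n}{2\tau}\log\tau$ such classes may have no rainbow cycle at all. There is also a non-uniform version, in the spirit of~\cite{ABCGZ}.

\begin{theorem}\label{thm:nonuniform}
For every $\eps>0$ there is $C'$ with the following property. Let $G$ be an $n$-vertex graph with an arbitrary edge coloring, and let $\nu_i$ be the size of a largest matching in the $i$-th color class. If
\[
\sum_{i:\,\nu_i\ge4}\frac{\nu_i}{\log\nu_i\,(\log\log\nu_i)^{2+\eps}}\ge C'n,
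\]
then $G$ has a rainbow cycle.
\end{theorem}

\begin{proof}
Keep only a largest matching from each class, and suppose that there is no rainbow cycle. For $j\ge1$, apply Theorem~\ref{thm:main} with $k=2^{2^{j+1}}$ to the classes satisfying $2^j\le\log\nu_i<2^{j+1}$. Together they have fewer than $Cn2^j(j+1)$ edges, so they contribute at most $Cn(j+1)/j^{2+\eps}$ to the sum. The series $\sum_j(j+1)/j^{2+\eps}$ converges, which gives a contradiction for large $C'$.
\end{proof}

The exponent $2+\eps$ cannot be replaced by $1$. In the hypercube $\{0,1\}^t$, color an edge in direction $j$ by $j$ together with its coordinates $j+1,\dots,t$. A cycle uses its largest direction at least twice, both times with the same color. The classes in direction $j$ have size $2^{j-1}$, so with exponent $1$ the sum equals $\frac n2\sum_{j=2}^{t-1}1/(j\log j)$, which is not $O(n)$.

Our results do not determine $\alpha_k$ for any particular $k\ge2$, and they leave a factor $\log\log k$ between the explicit upper and lower bounds. By Theorem~\ref{thm:alpha}, removing this factor from the upper bound is equivalent to proving Conjecture~\ref{conj:KMSV}, in which case $\alpha_k=(\lambda+o(1))\log k/(2k)$.

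\end{document}
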